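\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\Frob}{Frob}

\title[Basic reduction for some abelian fourfolds]{A short proof that some abelian fourfolds have infinitely many primes of basic reduction}
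\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Mantovan, Pries, and Tang proved that the Jacobian of the genus $4$ curve $y^5=x(x-1)(x-t)$ has basic reduction at infinitely many primes, provided that its field of moduli lies in $\QQ(\sqrt5)$ and that certain conditions hold at $5$ and at the real places. We give a short proof of their theorem. It requires only that the field of moduli be a number field with a real embedding, and the primes that it produces are supersingular.

The idea is to fix the field of complex multiplication and to vary the conductor. All the CM points that we use are isogenous to the square of one abelian surface. Their fields of definition contain a quadratic extension of $\QQ(\sqrt5)$ given by genus theory, and this fact replaces the local analysis of CM cycles.

MSC20 classifications: primary 11G15, 11G18; secondary 11G10, 14H40, 14K22.
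\end{abstract}

\maketitle

\section{Introduction}

\subsection{Infinitely many primes of basic reduction}

By a theorem of Elkies \cite{Elkies1,Elkies2}, an elliptic curve over a number field with a real place has infinitely many supersingular primes. Sadykov \cite{Sadykov} and Baba--Granath \cite{BG} found analogues for some abelian surfaces with quaternionic multiplication. Li, Mantovan, Pries, and Tang \cite{LMPT} treated the smooth projective curves of genus $4$ given by
\[
C_t\colon\ y^5=x(x-1)(x-t),\qquad t\neq 0,1.
\]
These curves are classified by $J(t)=(t^2-t+1)^3/t^2(t-1)^2$.

The main theorem of \cite{LMPT} (Theorems 1.1 and 10.2 there) says that $\Jac(C_t)$ has basic reduction at infinitely many primes under the following hypotheses: $27/4-J(t)$ is a totally positive element of $\QQ(\sqrt5)$; its valuation at $\sqrt5$ satisfies a parity condition; and $C_t$ does not have potentially good reduction at $\sqrt5$. Supersingular reduction is always basic, so that theorem is contained in the following one. A more precise statement is Theorem~\ref{Tmain}.

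\begin{theorem}\label{Tintro}
Suppose that $\QQ(J(t))$ is a number field with a real embedding. Then $\Jac(C_t)$ has supersingular reduction, and hence basic reduction, at infinitely many primes.
\end{theorem}

\subsection{Review of the earlier proof}

Let $F=\QQ(\zeta_5)$ and $F_0=\QQ(\sqrt5)$. Following Elkies, the proof in \cite{LMPT} compares $C_t$ with the members of the family that have complex multiplication (CM) by $F(\sqrt{-\lambda})$, where $\lambda$ is a variable prime of $F_0$. One evaluates a class polynomial at the moduli point of $C_t$, and uses quadratic reciprocity to find a prime divisor of the value that does not split in $F_0(\sqrt{-\lambda})$.

Each of the other terms in the reciprocity law must be controlled. The real roots are counted using the class groups and units of CM fields of degree $8$. They are located using a fundamental triangle, machine computations in two number fields, and Hecke's equidistribution theorem \cite[\S\S3--7]{LMPT}. The prime $\sqrt5$ requires stable reduction \cite[\S8]{LMPT}. The prime $\lambda$ and the denominators of the polynomial require an integral model of the Shimura curve, together with Serre--Tate and Lubin--Tate theory \cite[\S9]{LMPT}.

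\subsection{Strategy of the proof}

We use a single isogeny class of CM points, namely that of $B^2$, where $B$ is the Jacobian of $y^5=x(x-1)$. These points are supersingular at all primes $q\not\equiv0,1\bmod 5$.

First we choose a function $f\in\QQ(Z)$ that changes sign on $\RR$, and whose zeros and poles all represent abelian varieties isogenous to conjugates of $\Jac(C_t)$. Let $m$ be divisible by the primes that we wish to avoid. We find a prime element $\lambda\equiv1\bmod m$ of $F_0$, and a real point $z$ that represents the quotient of $B^2$ by a line in its $\lambda$-torsion. The point $z$ lies in a number field $L\supset F_0$ with two properties:
\begin{itemize}
\item[(i)] $L$ has exactly two real places, and $f(z)$ has opposite signs at them;
\item[(ii)] $L(\zeta_5)=L(\sqrt\lambda)$.
\end{itemize}
By (i) and reciprocity, $f(z)$ fails to be a local norm from $L(\zeta_5)$ at some finite place. By (ii), the primes dividing $m$ split in $L(\zeta_5)$, so this place is not among them. It is a new supersingular prime.

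The primes $\lambda$ and $\sqrt5$ need no separate treatment, and there are no denominators to study. Of the tools listed in the previous subsection, only Hecke's theorem remains. The other main inputs are the Torelli theorem, the Shimura--Taniyama formula for $B$, and Hilbert reciprocity. We use no result of \cite{LMPT}.

\subsection{Related work}

\begin{remark}
The plan of combining the signs at real CM points with quadratic reciprocity is due to Elkies. From \cite[\S\S6--7]{LMPT} we take the idea of constructing real CM points from norm equations, among them one for $\QQ(\sqrt[4]5)/F_0$, and of positioning these points with Hecke's theorem.
\end{remark}

\begin{remark}
The closest other work is that of Chen \cite{Chen1,Chen2}. A function whose divisor lies in the Hecke orbit of the given point is used, together with Hilbert reciprocity, in \cite{Chen2}, where the suggestion is credited to J.~Lam. Lemma~\ref{Lfunction} is an elementary version of that device. The main theorem of \cite{Chen2} is about quaternion algebras that are split at all finite places, whereas the algebra attached to the curves $C_t$ is ramified at $\sqrt5$. Guo \cite{Guo} adapts the method of \cite{LMPT} to the curves $y^7=x(x-1)(x-t)$.

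These proofs all vary the CM field, and they study the reduction of CM cycles at the auxiliary prime that ramifies in it. The new step here is to obtain (ii) by varying the conductor instead. Isogeny classes of a fixed CM elliptic curve are studied, by different methods, in \cite{Charles,Wang}.
\end{remark}

\begin{remark}
The uniformization in Section~\ref{Sunif} goes back to Shimura \cite{Shimura64}. The proof of Lemma~\ref{Llattice} is a topological form of the degeneration argument of Li--Mantovan--Pries \cite{LMP}. The real points of the family are also described in \cite[\S\S4--6]{LMPT}. We include direct proofs of the facts that we need.
\end{remark}

\setcounter{tocdepth}{1}
\tableofcontents

\section{The family and its complex uniformization}\label{Sunif}

In this section, we parametrize the Jacobians of the curves $C_t$ by a disc. The main output is Proposition~\ref{Preal}, which says that two diameters of the disc account for all the real points.

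\begin{notation}
Let $\zeta=e^{2\pi i/5}$, and let $\cO$ and $\cO_0$ be the rings of integers of $F=\QQ(\zeta)\subset\CC$ and $F_0=\QQ(\sqrt5)\subset\RR$. Define $\sigma_n\in\Gal(F/\QQ)$ by $\sigma_n(\zeta)=\zeta^n$, and let $\tau$ be the nontrivial automorphism of $F_0$. Set
\[
u=(1+\sqrt5)/2,\qquad \delta=\zeta-\zeta^{-1},\qquad\text{so that}\quad \bar\delta=-\delta,\quad \delta^2=-u\sqrt5 .
\]
The ring $\cO$ is a principal ideal domain, and its different is generated by $\sqrt5\,\delta$. The elements $\xi\in\cO$ with $\xi\bar\xi=1$ form the group $\mu_{10}$. The units of $\cO_0$ are the $\pm u^n$, so a unit is determined up to squares by its signs at the two real places.
\end{notation}

\subsection{The Jacobians}

\begin{definition}
An \emph{$\cO$-variety} is a principally polarized complex abelian variety $X$ with an action of $\cO$ such that $\zeta$ preserves the polarization. Isomorphisms must respect the action and the polarization. The \emph{type} of $X$ is the representation of $\cO$ on $\Lie X$. For $\sigma\in\Aut(\CC)$, we make ${}^\sigma X$ an $\cO$-variety by letting $\sigma(a)$ act as the conjugate of the endomorphism $a\in\cO$.
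\end{definition}

Let $\zeta$ act on $C_t$ by $(x,y)\mapsto(x,\zeta^2y)$. The forms $dx/y^2$, $dx/y^3$, $dx/y^4$, $x\,dx/y^4$ are a basis of the holomorphic differentials, so $\Jac(C_t)$ is an $\cO$-variety of type $\sigma_1+\sigma_4+2\sigma_2$. We have $J(t)=J(t')$ if and only if an affine map carries $\{0,1,t\}$ to $\{0,1,t'\}$, and such a map lifts to a $\zeta$-equivariant isomorphism of curves. Thus for each $z\in\CC$ there is a well-defined $\cO$-variety
\[
A_z=\Jac(C_t),\qquad\text{where } J(t)=z,
\]
and ${}^\sigma A_z\simeq A_{\sigma(z)}$ for all $\sigma\in\Aut(\CC)$. When $z\in\Qbar$, we regard $A_z$ as an abelian variety over $\Qbar$.

\begin{lemma}\label{Lfamily}
\begin{enumerate}
\item If $A_z\simeq A_{z'}$, then $z=z'$.
\item If $z\ne27/4$, then $\Aut(A_z)/\mu_{10}$ has odd order.
\item Let $v\nmid5$ be a finite place of $\Qbar$. If $z,z'\in\Qbar$ are $v$-integral and $v(z-z')>0$, then $A_z$ and $A_{z'}$ have good reduction at $v$, and their reductions are isomorphic.
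\end{enumerate}
\end{lemma}

\begin{proof}
By the Torelli theorem \cite[Theorem~12.1]{Milne}, an isomorphism of polarized Jacobians is induced, up to sign, by an isomorphism of curves. The automorphisms of $C_t$ act faithfully on its Jacobian, so an isomorphism of $\cO$-varieties $\Jac(C_t)\to\Jac(C_{t'})$ comes from a $\zeta$-equivariant isomorphism $C_t\to C_{t'}$. This descends to the $x$-line. There it fixes $\infty$, because the local monodromy at $\infty$ differs from that at the other three branch points. This proves (1).

It also shows that the order of $\Aut(A_z)/\mu_{10}$ divides the order of the group of affine maps preserving $\{0,1,t\}$. If this group contains an involution, then one of the three points is the midpoint of the other two, and $z=J(-1)=27/4$. This proves (2).

For (3), the monic polynomial $(T^2-T+1)^3-zT^2(T-1)^2$ takes the value $1$ at $T=0$ and at $T=1$. So its roots are $v$-integral and do not reduce to $0$ or $1$. The polynomial for $z'$ has the same reduction. We may therefore choose $t$ and $t'$ with the same reduction, and then $C_t$ and $C_{t'}$ reduce to the same smooth curve of genus $4$.
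\end{proof}

\subsection{The Hermitian lattice}

Let $X$ be an $\cO$-variety. Let $I$ be the complex structure on $H_1(X,\RR)$, and let $E$ be the Riemann form, with the convention that $E(e,Ie)>0$ for $e\neq0$. There is a unique unimodular Hermitian form $h$ on the $\cO$-module $H_1(X,\ZZ)$, linear in the first variable, such that
\[
E=\Tr_{F/\QQ}\bigl(h/(\sqrt5\,\delta)\bigr).
\]
Write $H_1(X,\RR)=V_1\oplus V_3$, where $V_n=H_1(X,\ZZ)\otimes_{\cO,\sigma_n}\CC$. Then $I$ is a unitary operator on each $V_n$. Its eigenspaces for $i$ and $-i$ are the parts of $\Lie X$ on which $\cO$ acts by $\sigma_n$ and $\bar\sigma_n$ respectively. For $n=1,3$, the number $\sigma_n(\sqrt5\,\delta)$ has positive imaginary part. So the positivity of $E$ means that $h$ is negative definite where $I=i$ and positive definite where $I=-i$.

\begin{lemma}\label{Llattice}
\begin{enumerate}
\item An $\cO$-variety of dimension $2$ is determined by its type.
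\item For each $z\in\CC$, the Hermitian module $H_1(A_z,\ZZ)$ is isomorphic to
\[
\Lambda=\cO^2,\qquad h\bigl((x,y),(x',y')\bigr)=x\bar x'-u\,y\bar y'.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In dimension $2$, the module is free of rank one and $h$ is given by a unit of $\cO_0$. The type determines $I$ and the signs of this unit, hence the unit up to squares. This proves (1).

For (2), take a closed topological disc in $\CC$ that has $0$ and $1$ in its interior and does not contain $t$. Its preimage in $C_t$ is a $\zeta$-stable surface of genus $2$ with one boundary circle. The homology of this surface is an $\cO$-submodule of rank one on which $E$ is unimodular, so it is an orthogonal direct summand. Thus $h$ is diagonal in some basis, and its entries are units of $\cO_0$. By the type of $A_z$, the form $h$ is indefinite on $V_1$ and positive definite on $V_3$. So, up to order and squares, the entries are $1$ and $-u$.
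\end{proof}

Let $\bD=\{w\in\CC: u|w|^2<1\}$. The positive lines in $V_1=\CC^2$ are the lines $\CC\cdot(1,w)$ with $w\in\bD$. Let $X_w$ be the $\cO$-variety with lattice $\Lambda$ for which $I=-i$ on $\CC\cdot(1,w)\oplus V_3$ and $I=i$ on the orthogonal complement. By Lemma~\ref{Llattice}, each $A_z$ is isomorphic to some $X_w$. The complex conjugate of $X_w$ has complex structure $-I$ and Riemann form $-E$, and $(x,y)\mapsto(\bar x,\bar y)$ identifies it with $X_{\bar w}$.

Suppose that $g\in M_2(\cO)$ multiplies $h$ by a totally positive element $\nu\in\cO_0$. Then $g$ acts on $\bD$, and it defines an $\cO$-linear isogeny $X_w\to X_{g(w)}$ under which the polarization pulls back to $\nu$ times the polarization. We call $\nu$ the \emph{multiplier}. Our examples are the matrices
\begin{equation}\label{Eg}
g_{x,y}=\begin{pmatrix}x&u\bar y\\ y&\bar x\end{pmatrix},\qquad
\nu=\det g_{x,y}=x\bar x-uy\bar y,\qquad
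g_{x,y}(w)=\frac{y+\bar xw}{x+u\bar yw},
\end{equation}
for $x,y\in\cO$ such that $\nu$ is totally positive.

Let $\Gamma$ be the unitary group of $\Lambda$. The isomorphisms $X_w\to X_{w'}$ are the elements of $\Gamma$ that take $w$ to $w'$. Since $h$ is definite on $V_3$, the group $\Gamma$ acts properly discontinuously on $\bD$. The kernel of this action is the group of scalars $\mu_{10}$.

\subsection{The uniformization and the real points}

\begin{proposition}\label{Punif}
There is an isomorphism of Riemann surfaces $j\colon\Gamma\backslash\bD\to\bP^1(\CC)$ such that $j(0)=\infty$, and such that $X_w\simeq A_{j(w)}$ whenever $j(w)\ne\infty$.
\end{proposition}

\begin{proof}
Consider the map $\CC\to\Gamma\backslash\bD$ that sends $z$ to the class of $A_z$. It is holomorphic, because the line $\CC\cdot(1,w)\subset V_1$ is the kernel of integration against $dx/y^2$. It is injective by Lemma~\ref{Lfamily}(1). It omits the class of $0$, because $X_0$ is a product of polarized abelian surfaces and a Jacobian of a smooth curve is not.

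The universal cover of the Riemann surface $\Gamma\backslash\bD$ is not a disc, by Liouville's theorem. It is not $\CC$, since our map would lift to an injective entire function and would therefore be surjective. So $\Gamma\backslash\bD$ is a sphere, and our map extends to an isomorphism from $\bP^1(\CC)$. Let $j$ be its inverse.
\end{proof}

We regard $j$ as a function on $\bD$. Let $G_1=\bD\cap\RR$ and $G_2=\bD\cap i\RR$.

\begin{proposition}\label{Preal}
We have $j(G_1)\cup j(G_2)=\bP^1(\RR)$.
\end{proposition}

\begin{proof}
The stabilizer of $0$ in $\Gamma$ is the diagonal group $\mu_{10}\times\mu_{10}$. So $j$ is even and has a pole of order $10$ at $0$. Also $j(\bar w)=\overline{j(w)}$. Hence $j(G_k)\subset\bP^1(\RR)$ for $k=1,2$. As $w\to0$, the function $j$ tends to $+\infty$ along one diameter and to $-\infty$ along the other.

The set $j(G_k)$ is closed. Indeed, $\Gamma$ and the map $w\mapsto\bar w$, which normalizes it, generate a group that acts properly discontinuously. Each $\Gamma$-translate of $G_k$ is the fixed locus of an element of this group. So these translates form a locally finite family, and their union is closed.

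By Lemma~\ref{Lfamily}(2), the ramification indices of $j$ above $\RR-\{27/4\}$ are odd. So $j|_{G_k}$ is strictly monotone near each such point, and $j(G_k)-\{27/4,\infty\}$ is open in $\RR$. Therefore $j(G_k)$ contains the closure of each of the intervals $(-\infty,27/4)$ and $(27/4,\infty)$ that it meets. Each interval is met for some $k$.
\end{proof}

\section{Real CM points of prime conductor}\label{SCM}

In this section, we construct a point isogenous to $X_0$ on each of the two diameters. The main output is Proposition~\ref{Pkey}, which says that these two points are Galois conjugate and describes a field over which they are defined.

\subsection{The center of the disc}\label{Scenter}

We have $X_0=B_1\times B_2$, where $B_1$ has type $\sigma_4+\sigma_2$ and $B_2$ has type $\sigma_1+\sigma_2$. Let $B/\QQ$ be the Jacobian of the genus $2$ curve $y^5=x(x-1)$; it has good reduction away from $5$. The four CM types of $F$ form one orbit under $\Gal(F/\QQ)$, so all of them are obtained by letting $\zeta$ act on this curve by $y\mapsto\zeta^ny$, for $1\le n\le4$. By Lemma~\ref{Llattice}(1), we may identify both $B_1$ and $B_2$ with $B$, for suitable $n$. Then $X_0$, its polarization, and its two factors are defined over $\QQ$, and
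\begin{equation}\label{Esemi}
\sigma(aP)=\sigma(a)\,\sigma(P)\qquad\text{for }\sigma\in\Aut(\CC),\ a\in\cO,\ P\in X_0(\CC).
\end{equation}

Let $\varpi\nmid5$ be a prime element of $\cO$. The Shimura--Taniyama formula \cite[\S13]{ShimuraCM} states that the Frobenius endomorphism of $B_k$ modulo $\varpi$ is an element $\varphi_k\in\cO$ that generates the same ideal as $\prod\sigma^{-1}(\varpi)$, where $\sigma$ runs over the type of $B_k$. Both of these generators have norm $N_{F/\QQ}(\varpi)$ to $F_0$. Hence
\begin{equation}\label{EST}
\varphi_1\in\mu_{10}\cdot\bar\varpi\,\sigma_3(\varpi),\qquad \varphi_2\in\mu_{10}\cdot\varpi\,\sigma_3(\varpi).
\end{equation}

\begin{lemma}\label{Lss}
The surface $B$ has supersingular reduction at every prime $q\not\equiv0,1\bmod5$.
\end{lemma}

\begin{proof}
Some power of $q$ is $-1$ modulo $5$, so the primes of $F$ above $q$ are stable under complex conjugation. For $\varpi\mid q$, it follows that $\varphi_1/\bar\varphi_1\in\mu_{10}$. Thus $\varphi_1^{20}=N_{F/\QQ}(\varpi)^{10}$, and all the slopes are $1/2$.
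\end{proof}

\subsection{The auxiliary prime}

We use Hecke's equidistribution theorem in the following form.

\begin{theorem}[Hecke \cite{Hecke}; see also \cite{Mitsui}]\label{THecke}
Let $M$ be a number field and let $m\geq1$ be an integer. Let $\mathcal C\subset M\otimes_\QQ\RR$ be a nonempty open set that is stable under multiplication by $\RR_{>0}$. Then $\mathcal C$ contains an element $\alpha\in\cO_M$ that generates a prime ideal and satisfies $\alpha\equiv1\bmod m$.
\end{theorem}

In terms of id\`eles, this is \cite[XV, \S5, Theorem~6]{Lang}, applied to the compact quotient of the id\`ele class group by $\RR_{>0}$ and by the finite unit id\`eles that are congruent to $1$ modulo $m$.

\begin{notation}\label{Ndata}
Set $(\gamma_1,d_1)=(u,u)$ and $(\gamma_2,d_2)=(\delta,\sqrt5)$, so that $\gamma_k\bar\gamma_k=ud_k$. For the rest of this section, fix a positive integer $m$ divisible by $40$. Also fix nonempty open subsets $U_1\subset G_1$ and $U_2\subset G_2$ on which $j$ is finite.
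\end{notation}

\begin{lemma}\label{Llambda}
There exist $\lambda,a_1,b_1,a_2,b_2\in\cO_0$ such that:
\begin{enumerate}
\item $\lambda\equiv1\bmod m$ and $\lambda<0<\lambda^\tau$;
\item $p=-\lambda\lambda^\tau$ is a prime number, and $p\equiv-1\bmod m$;
\item for $k=1,2$, we have $\lambda=a_k^2-d_kb_k^2$, and $w_k=a_k/(\gamma_kb_k)$ lies in $U_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $M=F_0(\sqrt{d_1},\sqrt{d_2})\subset\RR$ is biquadratic over $F_0$. Its four embeddings over $F_0$ are real, and the four that extend $\tau$ are not. For $\alpha\in M$, label the conjugates over $F_0$ as $\alpha_0=\alpha,\alpha_1,\alpha_2,\alpha_3$, where $\alpha_k$ is the image under the involution fixing $\sqrt{d_k}$ for $k=1,2$. Put $\lambda=N_{M/F_0}(\alpha)$, and write $\alpha_0\alpha_k=a_k+b_k\sqrt{d_k}$ with $a_k,b_k\in F_0$. Then $\lambda=a_k^2-d_kb_k^2$.

The map $\rho_k(w)=(\gamma_kw+\sqrt{d_k})/(\gamma_kw-\sqrt{d_k})$ is a homeomorphism from $G_k$ to $(-\infty,0)$, and
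\[
\rho_1(w_1)=\frac{\alpha_0\alpha_1}{\alpha_2\alpha_3},\qquad \rho_2(w_2)=\frac{\alpha_0\alpha_2}{\alpha_1\alpha_3}.
\]
On the region $\alpha_0<0<\alpha_1,\alpha_2,\alpha_3$ of $M\otimes_\QQ\RR$, these two ratios are continuous and invariant under scaling, and they take every pair of negative values. So the part $\mathcal C$ of this region where $w_1\in U_1$ and $w_2\in U_2$ is a nonempty open cone. Choose $\alpha\in\mathcal C$ by Theorem~\ref{THecke}.

Then (1) holds. Since $d_k$ is squarefree and $\alpha_0\alpha_k\equiv1\bmod2$, we have $a_k,b_k\in\cO_0$. Finally, $-\lambda\lambda^\tau$ is the norm of the prime ideal $(\alpha)$, whose residue degree is a power of $2$. This norm is $-1$ modulo $m$, so it is not a square. Hence it is prime.
\end{proof}

\subsection{The field of definition}

\begin{proposition}\label{Pkey}
With the notation of Lemma~\ref{Llambda}, let $z_k=j(w_k)$. Then $A_{z_1}$ is isogenous to $B^2$. Furthermore, $z_1$ lies in a number field $L\supset F_0$ such that:
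\begin{enumerate}
\item $L$ has exactly two real embeddings, and they send $z_1$ to $z_1$ and to $z_2$;
\item every prime of $L$ dividing $m$ splits in $L(\zeta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $p\equiv-1\bmod5$, the ring $\FF=\cO/\lambda\cO$ is a field with $p^2$ elements, on which complex conjugation acts by $\bar s=s^p$. Define
\[
\Omega=\{s\in\FF: us\bar s=1\}/\mu_{10},\qquad T=\{s\in\FF:s\bar s=1\}/\mu_{10}.
\]
The group $T$ is cyclic of even order $(p+1)/10$, and it acts simply transitively on $\Omega$. The element $\nu=-u\lambda$ is totally positive. We identify $X_0[\lambda]=\nu^{-1}\Lambda/\Lambda$ with $\FF^2$ through multiplication by $\nu$, and write $\ell_s$ for the line $\FF\cdot(1,s)$.

\smallskip
{\bf Step 1: two isogenies.}
Take $(x,y)=(\gamma_kb_k,a_k)$ in \eqref{Eg}. The multiplier is $ud_kb_k^2-ua_k^2=\nu$, and $g_{x,y}(0)=w_k$. So $g_{x,y}$ is an isogeny from $X_0=B^2$ to $X_{w_k}\simeq A_{z_k}$. If $\lambda$ divided $x$ or $y$, then it would divide both, and $\lambda^2$ would divide $\nu$. So it divides neither. Since $\det g_{x,y}=\nu$, the kernel of the isogeny is the kernel of the matrix $g_{x,y}$ modulo $\lambda$. This is the line $\ell_{s_k}$, where $s_k=-y/\bar x\in\FF^\times$. Note that
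\[
us_k\bar s_k=1,\qquad \bar s_1=s_1,\qquad \bar s_2=-s_2 .
\]
The classes $[s_1],[s_2]\in\Omega$ are distinct, because $(s_2/s_1)^2=-1$ is not a square in $\mu_{10}$.

\smallskip
{\bf Step 2: the Galois action on $\Omega$.}
By \eqref{Esemi}, the group $\Aut(\CC/F_0)$ acts semilinearly on $X_0[\lambda]$ and preserves both factors. So it permutes the lines $\ell_s$ with $s\neq0$, and this induces an action on $\FF^\times/\mu_{10}$.

The subgroup $\Aut(\CC/F)$ acts by multiplication through a character $\chi$ of $\Gal(\Qbar/F)$. By \eqref{EST},
\begin{equation}\label{Echi}
\chi(\Frob_\varpi)=\varphi_2/\varphi_1=\varpi^{1-p}\quad\text{in }\FF^\times/\mu_{10}
\end{equation}
for every prime element $\varpi\nmid10p$ of $\cO$. The residues of these $\varpi$ generate $\FF^\times$, by the Chinese remainder theorem and unique factorization. So the image of $\chi$ is $T$.

Complex conjugation acts on $H_1(B_k,\ZZ)=\cO$ as a semilinear involution, that is, by $x\mapsto\xi_k\bar x$ for some $\xi_k\in\mu_{10}$. So it acts on $\FF^\times/\mu_{10}$ by $[s]\mapsto[\bar s]$. Thus $\Aut(\CC/F_0)$ preserves $\Omega$ and is transitive on it. For $r\in T$, complex conjugation sends $r[s_1]$ to $r^{-1}[s_1]$. It therefore has exactly two fixed points in $\Omega$, and these are $[s_1]$ and $[s_2]$.

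\smallskip
{\bf Step 3: the field $L$.}
Let $H/F$ be the cyclic extension cut out by $\chi$, and let $L=H\cap\RR$. By Step~2, the stabilizer of $[s_1]$ is generated by $\Aut(\CC/H)$ and complex conjugation, so it is $\Aut(\CC/L)$. Hence the embeddings of $L$ over $F_0$ correspond to the elements of $\Omega$, and the real ones correspond to $[s_1]$ and $[s_2]$.

Suppose that $\sigma\in\Aut(\CC/F_0)$ sends $[s_1]$ to $[s_k]$. Conjugating the first isogeny of Step~1 gives an isogeny $X_0\to A_{\sigma(z_1)}$ with multiplier $\nu$ and kernel $\ell_{\xi s_k}$, for some $\xi\in\mu_{10}$. After composing with the automorphism $\mathrm{diag}(1,\xi)$ of $X_0$, we may assume that the kernel is $\ell_{s_k}$. The kernel and the multiplier of an $\cO$-linear isogeny determine its target as an $\cO$-variety. So $A_{\sigma(z_1)}\simeq A_{z_k}$, and $\sigma(z_1)=z_k$ by Lemma~\ref{Lfamily}(1). It follows that $z_1\in L$, and that the two real embeddings of $L$ over $F_0$ send $z_1$ to $z_1$ and to $z_2$.

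\smallskip
{\bf Step 4: genus theory.}
Since $20\mid p+1$, the map $s\mapsto s^{(p+1)/2}$ defines a homomorphism $T\to\{\pm1\}$. By \eqref{Echi}, its composition with $\chi$ sends $\Frob_\varpi$ to
\[
\varpi^{(1-p^2)/2}=\Bigl(\frac{\varpi}{\lambda}\Bigr)=\Bigl(\frac{\lambda}{\varpi}\Bigr).
\]
These are quadratic residue symbols in $F$. The last equality is quadratic reciprocity \cite[VI, Theorem~8.3]{Neukirch}; there is no correction factor, because $F$ has no real place and $\lambda\equiv1\bmod8$ is a square at $2$. By the Chebotarev density theorem, this quadratic character cuts out $F(\sqrt\lambda)$. Hence $\sqrt\lambda\in H$. Both $\delta$ and $\sqrt\lambda$ are purely imaginary, so
\[
\delta\sqrt\lambda\in H\cap\RR=L .
\]

Since $(\delta^2\lambda)^\tau<0$, no real embedding of $L$ extends $\tau$. This completes the proof of (1). Also $L(\zeta)=L(\delta)=L(\sqrt\lambda)$. Since $\lambda\equiv1\bmod m$ and $8\mid m$, the element $\lambda$ is a square locally at every prime dividing $m$. This proves (2).
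\end{proof}

\section{Proof of the main theorem}

We begin by constructing the function that will be evaluated at the points of Section~\ref{SCM}.

\begin{lemma}\label{Lfunction}
Let $z_0\in\Qbar\cap\RR$. There exists $f\in\QQ(Z)$ such that:
\begin{enumerate}
\item $f(\infty)=1$, and $f$ takes a negative value on $\RR$;
\item if $r$ is a zero or a pole of $f$, then $A_r$ is isogenous to a Galois conjugate of $A_{z_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of $z\in\CC$ such that $A_z$ is isogenous to $A_{z_0}$. An isogeny class contains countably many abelian varieties, each having countably many polarizations and actions of $\cO$. So $\Sigma$ is countable, by Lemma~\ref{Lfamily}(1). It is stable under $\Aut(\CC/\Qbar)$, so $\Sigma\subset\Qbar$.

By Proposition~\ref{Preal}, $z_0=j(w)$ for some $w$ on a diameter $G_k$. For large integers $n$, the matrix $g_{n,\gamma_k}$ of \eqref{Eg} has totally positive multiplier. The points $g_{n,\gamma_k}(w)$ lie on $G_k-\{w\}$ and converge to $w$. Since $j$ is not constant, $\Sigma\cap\RR$ is infinite. So it contains a number $z_0'$ that is not conjugate to $z_0$ over $\QQ$.

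Let $P,Q\in\QQ[Z]$ be the monic minimal polynomials of $z_0$ and $z_0'$. Choose coprime positive integers $e,e'$ with $e\deg P=e'\deg Q$, and set $f=P^e/Q^{e'}$. Then $f(\infty)=1$ and (2) holds. One of $e,e'$ is odd, so $f$ changes sign at $z_0$ or at $z_0'$.
\end{proof}

\begin{theorem}\label{Tmain}
Let $t\in\Qbar-\{0,1\}$, and suppose that $\QQ(J(t))$ has a real embedding. Let $C$ be a model of $C_t$ over a number field $K$. Then $\Jac(C)$ has good supersingular reduction at infinitely many primes of $K$ whose residue characteristic is not $1$ modulo $5$. In particular, it has basic reduction at infinitely many primes of $K$.
\end{theorem}

\begin{remark}
The curve $C_t$ has a model over every field $K$ containing $J(t)$. One can take $y^5=x^3+ax+b$, where $y^2=x^3+ax+b$ is an elliptic curve over $K$ with $j$-invariant $256\,J(t)$. The cases $K=\QQ$ and $K=F_0$ contain Theorems 1.1 and 10.2 of \cite{LMPT}.
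\end{remark}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
After a Galois conjugation, we may assume that $z_0=J(t)$ is real. Take $f$ as in Lemma~\ref{Lfunction}. Let $m$ be any positive multiple of $40$ such that the zeros and poles of $f$ are integral over $\ZZ[1/m]$. We will find a prime $q\nmid m$, with $q\not\equiv1\bmod5$, such that $A_{z_0}$ has good supersingular reduction at some place of $\Qbar$ above $q$. This suffices, because $m$ can be made divisible by any given finite set of primes, including those below the primes of bad reduction of $\Jac(C)$.

By Proposition~\ref{Preal}, the function $f\circ j$ is negative on an open segment of one of the diameters $G_1,G_2$. It is positive near $0$ on the other, because $f(j(0))=1$. So we can choose $U_1$ and $U_2$ in Notation~\ref{Ndata} such that $f\circ j$ is finite on both, negative on one, and positive on the other. Let $z_1$ and $L$ be given by Proposition~\ref{Pkey}. Then $f(z_1)\in L^\times$ is negative at exactly one real place of $L$.

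Hilbert's reciprocity law \cite[VI, Theorem~8.1]{Neukirch} states that the product of the quadratic Hilbert symbols $(f(z_1),\delta^2)_v$, over all places $v$ of $L$, is $1$. Since $\delta^2$ is totally negative, the infinite places contribute $-1$. So there is a finite place $v$ at which $f(z_1)$ is not a local norm from $L(\delta)=L(\zeta)$. Let $q$ be its residue characteristic.

The place $v$ does not split in $L(\zeta)$. Hence $q\not\equiv1\bmod5$, and $q\nmid m$ by Proposition~\ref{Pkey}(2). In particular $q\ne5$, so $v$ is unramified in $L(\zeta)$ and all local units are norms. Therefore
\[
v(f(z_1))\neq0 .
\]

Extend $v$ to $\Qbar$, and write $f=\prod_r(Z-r)^{n_r}$. The numbers $r$ are $v$-integral and $\sum n_r=0$. If $v(z_1)$ were negative, then we would have $v(f(z_1))=\sum n_rv(z_1)=0$. So $z_1$ is $v$-integral, and $v(z_1-r)>0$ for some zero or pole $r$ of $f$. By Lemma~\ref{Lfamily}(3), $A_r$ and $A_{z_1}$ have isomorphic good reductions at $v$. Since $A_{z_1}$ is isogenous to $B^2$, this reduction is supersingular by Lemma~\ref{Lss}. Finally, $A_r$ is isogenous to a Galois conjugate of $A_{z_0}$. So $A_{z_0}$ has good supersingular reduction at a place above $q$.
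\end{proof}

\end{document}
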